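\documentclass[oneside,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{The Shannon function of a softmax attention layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

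\begin{abstract}
We prove that every Boolean function of $n$ bits is computed by one layer of softmax attention with $O(2^n/(n\log n))$ heads and polynomial precision, and that at polynomial precision almost every function needs this many heads, up to a constant factor. The previous bounds were $2^n-1$ from above and $\Omega(2^n/n^2)$ from below. Moreover, we show that the inner product function requires exponentially many heads unless the precision is exponential.
\end{abstract}

\maketitle

\section{Introduction}

One of the first questions to ask about a model of computation is how large it must be in order to compute every Boolean function of $n$ bits. The answer is called the \emph{Shannon function} of the model. For Boolean circuits its order is $2^n/n$, by the counting argument of Shannon \cite{Shannon} and the construction of Lupanov \cite{Lupanov}. The Shannon function measures how much information one gate can store.

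In a transformer \cite{Vaswani}, the natural counterpart of a gate is an \emph{attention head}. Rajaraman, Sundaram and Tesfaye \cite{RST} studied the number of heads that a single attention layer with a linear readout needs in order to compute a given function. They proved that $2^n$ heads always suffice, and that almost all functions need $\Omega(2^n/n^2)$. This left the order of the Shannon function open. In this paper we determine it for layers of \emph{polynomial precision}.

Here a layer has precision $B$ if its values lie in $[-1,1]$ and its output is always at least $2^{-B}$ away from the decision threshold. Nothing is assumed about the attention scores or the embedding dimension. Let $\sH_B(f)$ be the least number of heads of such a layer computing $f$. We write $\sH_B^{\add}(f)$ if token and position embeddings are required to be combined by addition, so that $\sH_B(f)\le \sH_B^{\add}(f)$. The definitions are recalled in Section \ref{sec:review}.

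\begin{theorem}[Combining Theorems \ref{thm:upper} and \ref{thm:lower}] \label{thm:main}
There are absolute constants $a$ and $C$ such that the following holds for all large $n$.
\begin{enumerate}
\item Every $f:\{0,1\}^n\to\{\pm1\}$ satisfies
$$\sH^{\add}_{n^a}(f)\le C\,\frac{2^n}{n\log n}.$$
\item For every integer $B\geq 1$, all but at most $2^{2^{n-1}}$ of these functions satisfy
$$\sH_B(f)> \frac{2^n}{60\, n\log (nB)}.$$
\end{enumerate}
In particular, if $n^a\le B\le n^{O(1)}$, then the hardest function and almost every function need $\Theta(2^n/(n\log n))$ heads, with either kind of embedding.
\end{theorem}

A head is a quotient of two affine functions, and so depends on $2n+1$ real parameters. Thus the layer in (1) has only $O(2^n/\log n)$ parameters, which is far fewer than the number of signs to be fitted. No method that interpolates arbitrary real values can achieve this. There are two main difficulties.

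\begin{enumerate}
\item Storage. Each parameter has to carry about $\log n$ bits of the truth table, and this must work for every function, however its values are arranged.
\item Sharpness. The denominator of a head is positive on the whole cube. A head can single out a subcube, but the sets needed for storage are much finer than subcubes.
\end{enumerate}

We deal with storage by using \emph{chains} in a product order. A chain can be prescribed with a bounded number of parameters per step, while each step can be chosen in polynomially many ways. This is enough freedom to split a randomly colored grid, with polynomially many colors, into long monochromatic chains. To pass from random functions to all functions, we write an arbitrary function as a weighted sum of sparse random functions whose laws do not depend on it.

For sharpness, we construct one quadratic height function on a slice of the cube for which all these chains are lower faces. Passing towards the \emph{tropical limit}, each face becomes a single exponential term. Such a term is the top-degree part of a Taylor polynomial of one head. The unwanted terms of lower degree lie in a small space that is common to all the heads, and they can be cancelled together at negligible cost.

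The proof of the lower bound replaces each head by a polynomial of low degree. The same replacement gives a hard function explicitly. For even $n$, let $\IP(x)=(-1)^{x_1x_{n/2+1}+\dots+x_{n/2}x_n}$.

\begin{theorem}[same as Theorem \ref{thm:IP}] \label{thm:IP-int}
For every even $n$ and every integer $B\geq1$,
$$\sH_B(\IP)\geq \frac{2^{n/4}}{2(n+1)^3(B+n)}.$$
\end{theorem}

Both of our lower bounds use the precision. If arbitrarily small margins are allowed, as they are in the lower bound of \cite{RST}, then we do not determine the Shannon function. In that case Theorem \ref{thm:main}(1) reduces the gap between the known bounds from a factor $n^2$ to a factor $n/\log n$.

\subsection*{Some related works}
The closest works are \cite{RST} and the paper of Viswanathan, Dimitrov, Rocca and Sirikonda \cite{VDRS}. The upper bound of \cite{RST} uses one head for each monomial of $f$, with $O(n)$-bit parameters. The lower bound there clears all denominators and applies Warren's theorem \cite{Warren} to polynomials whose degree is about the number of heads. We follow the same counting scheme with polynomials of much smaller degree. In \cite{VDRS} the quotients that occur with additive embeddings are characterized, and the upper bound $2^n-1$ is obtained by interpolation. Our Lemma \ref{lem:head} is a quantitative version of the constructions in these two papers.

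As for explicit functions, parity needs exactly $n$ heads \cite{RST,VDRS,HX}, and symmetric functions are treated in \cite{VDRS,HX}. These results hold at every precision. They rest on threshold degree, which never exceeds $n$. Theorem \ref{thm:IP-int} uses instead the sign rank bound of Forster \cite{Forster}, in the way it was applied to threshold circuits in \cite{FKLMSS}.

Several ingredients of the construction are classical. Grouping inputs by a short pattern of values goes back to Lupanov \cite{Lupanov}. Chains are the simplices of the staircase triangulation of a product of simplices, see \cite{DRS}. The passage from lifted polytopes to sums of exponentials is Viro's dequantization \cite{Viro}; it was applied to the softmax function by Jeffreys and Lau \cite{JL} to prove a universal approximation theorem. Our covering of the cube is a variant of the asymmetric covering codes of Cooper, Ellis and Kahng \cite{CEK}.

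\subsection*{Organization of this paper}
Section \ref{sec:review} recalls the model. In Section \ref{sec:chains} we decompose an arbitrary sign function on a grid along chains. In Section \ref{sec:slice} we turn this decomposition into a sum of exponentials on a slice. Section \ref{sec:upper} proves the upper bound. The lower bounds are proved in Section \ref{sec:lower}, which depends only on Definition \ref{def:head}.

\section{Review of attention heads} \label{sec:review}

We identify $x\in\{0,1\}^n$ with a subset of $\{1,\dots,n\}$, and write $x^S=\prod_{i\in S}x_i$. The symbol $\log$ denotes the logarithm to base $2$. The letter $C$ and all implied constants are absolute, and $n$ is assumed to be large. A quantity is called \emph{moderate} if its absolute value is at most $2^{n^{O(1)}}$.

The input $x$ is presented as the tokens $(i,x_i)$ for $i=1,\dots,n$, followed by a fixed query token $*$. A head gives each of the $2n+1$ possible tokens a score and, after the linear readout, a real value. Its output at the query is the softmax average of the values of the tokens that are present. Writing $w$ for the exponentiated scores, we obtain the scalar form used in \cite{RST,VDRS}.

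\begin{defn} \label{def:head}
A head with weights $w_*,w_{i,b}>0$ and values $v_*,v_{i,b}\in\R$ is the function
$$\phi(x)=\frac{w_*v_*+\sum_{i=1}^n w_{i,x_i}v_{i,x_i}}{w_*+\sum_{i=1}^n w_{i,x_i}}.$$
It is additive if $w_{i,1}/w_{i,0}$ and $v_{i,1}-v_{i,0}$ do not depend on $i$. A layer is a sum $F=\phi_1+\dots+\phi_H$ of heads. It computes $f:\{0,1\}^n\to\{\pm1\}$ with precision $B$ if all its values lie in $[-1,1]$ and $f(x)F(x)\geq 2^{-B}$ for all $x$.

The least possible $H$ is denoted by $\sH_B(f)$, and by $\sH^{\add}_B(f)$ if the heads are required to be additive.
\end{defn}

A threshold in the readout can be absorbed by shifting the values of one head. Any number of additive heads can share one additive embedding in $\R^{n+2}$: use $n+1$ coordinates for the position and one for the bit.

It will be convenient to work with the following limits of heads.

\begin{defn}
An elementary function is an expression
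$$\varphi(x)=\frac{x^S\,N(x)}{1-\lambda\cdot x},\qquad N(x)=N_0+\sum_{i=1}^n N_i(1-x_i),$$
where $\lambda\in\R_{\geq0}^n$ and $\sum_i\lambda_i\le 1/2$. Its norm is $\|\varphi\|=\sum_{i=0}^n|N_i|$.
\end{defn}

\begin{lemma} \label{lem:head}
Let $\varphi$ be elementary and $0<\eta\le1$. There is an additive head $\phi$, whose values are at most $4\|\varphi\|/\eta$ in absolute value, such that $|\phi-\varphi|\le 4n\eta\|\varphi\|$ on $\{0,1\}^n$.
\end{lemma}

\begin{proof}
Put $\gamma_i=\lambda_i+\eta+\eta^{-1}\one_{i\in S}$ and $\alpha=(4\sum_i\gamma_i)^{-1}$. Take
$$w_{i,b}=\gamma_i(\alpha+1-b),\quad w_*=\frac34-\sum_i\lambda_i,\quad v_{i,b}=\frac{N_i}{\gamma_i},\quad v_*=\frac{N_0-\alpha\sum_{i\geq1}N_i}{w_*}.$$
This is an additive head. The bound on its values holds because $\gamma_i\geq\eta$, $\alpha\le1/\eta$ and $w_*\geq1/4$. Its numerator is $N(x)$, and its denominator is
$$D(x)=1-\lambda\cdot x+\eta\sum_{i=1}^n(1-x_i)+\eta^{-1}\sum_{i\in S}(1-x_i).$$
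If $x^S=1$, then $D(x)$ and $1-\lambda\cdot x$ are both at least $1/2$ and differ by at most $n\eta$. If $x^S=0$, then $D(x)\geq1/\eta$. Since $|N(x)|\le\|\varphi\|$, the estimate follows in both cases.
\end{proof}

\begin{corollary} \label{cor:head}
Suppose that $F_0$ is a sum of $H$ elementary functions whose norms have a moderate sum, and that $fF_0\geq1/2$. Then $\sH_B^{\add}(f)\le H$ for some $B=n^{O(1)}$.
\end{corollary}

\begin{proof}
Let $A\geq1$ be a moderate bound for the sum of the norms. Lemma \ref{lem:head} with $\eta=1/(16nA)$ gives a layer $F$ with $fF\geq1/4$ and values bounded by $64nA^2$. Divide all the values by this number.
\end{proof}

\begin{example}
A multiple of a monomial is elementary, so the multilinear expansion of $f$ gives the bound $2^n$ of \cite{RST}. One elementary function $x^SN(x)$ can also carry $x^S$ together with all the monomials $x^Sx_i$. By \cite{CEK}, $O(2^n/n)$ sets $S$ are enough to reach every monomial in this way. This gives $O(2^n/n)$ heads, which by a dimension count is the limit of exact interpolation of real functions.
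\end{example}

\section{Decomposition along chains} \label{sec:chains}

From here to the end of Section \ref{sec:upper}, we fix
$$d=\lfloor n^{1/5}\rfloor,\qquad r=\lfloor d/200\rfloor.$$
An integer $q$ is called \emph{admissible} if $n^{3/4}\le q\le n/(3d)$. For such $q$ we have $r^2\le q$ and $qr\le n$. In this section $q$ is admissible, and
$$\Lambda=\{0,\dots,q^2-1\}^r,\qquad \Omega=\Lambda\times\{0,\dots,q-1\}.$$

\begin{defn}
A short chain is a non-empty subset of $\Lambda$ which is totally ordered in the product order, and any two of whose points differ by less than $q$ in every coordinate. A prism is a subset $\Gamma\times Z$ of $\Omega$, where $\Gamma$ is a short chain and $Z$ is non-empty.
\end{defn}

\subsection{Chains in a random set}

A short chain has at most $qr$ points. We show that even a sparse random set splits into short chains whose average length is of this order.

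\begin{lemma} \label{lem:chains}
Let $R\subset\Lambda$ contain each point independently with probability $p\geq n^{-24}$. The least number of short chains that partition $R$ has expectation at most $Cp|\Lambda|/(qr)$.
\end{lemma}

\begin{proof}
Extend $R$ to a random subset $\tilde R$ of $\Z^r$ with the same $p$. Put $s=200$ and $\mu=p\binom{r-1}{s-1}$, so that $\mu\geq n^5$. For $u\in\Lambda$, an index $b$ and a choice of sign, count the $s$-element sets $T\subset\{1,\dots,r\}$ with $b\in T$ and $u\pm\one_T\in\tilde R$. This count is binomial with mean $\mu$. By Chernoff's inequality, all these counts lie between $(1-1/n)\mu$ and $(1+1/n)\mu$, except with probability at most $4r|\Lambda|e^{-n^3/3}$. In the exceptional case we use singletons. Since $n^{25}\le|\Lambda|\le2^n$, this contributes at most $1\le p|\Lambda|/(qr)$ to the expectation.

Now fix an outcome that is not exceptional. For $u,u'\in R$, set
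$$P(u,u')=\frac{s}{(1+1/n)\mu r}\quad\text{if } u'-u=\one_T \text{ with } |T|=s,$$
and $P(u,u')=0$ otherwise. Let $\partial\Lambda$ be the set of points having some coordinate equal to $q^2-1$. Summing the above counts over $b$ counts each $T$ exactly $s$ times. Hence:
\begin{enumerate}
\item all row and column sums of $P$ are at most $1$;
\item the row sum at any $u\in R\setminus\partial\Lambda$ is at least $1-2/n$;
\item in each row, the steps that increase a given coordinate have total mass at most $s/r$.
\end{enumerate}

Call $|u|=\sum_bu_b$ the level of $u$. By (1) and the Birkhoff--von Neumann theorem, in its form for substochastic matrices, the block of $P$ from level $j$ to level $j+s$ is the expectation of a random partial matching. Choose these matchings independently for all $j$. Their union partitions $R$ into increasing paths. The forward path from a fixed point uses a new matching at each step, so it is a Markov chain with transition matrix $P$, stopped with the remaining probability.

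Let $k=\lfloor qr/(10s)\rfloor$. Some residue class modulo $k$ contains $\lfloor|u|/s\rfloor$ for at most $|R|/k$ points $u\in R$. Delete the edges leaving these points. Then every path has at most $k$ points. The number of paths is the number of points without a successor, and by (2) its expectation is at most
$$|R|\left(\frac2n+\frac1k\right)+|R\cap\partial\Lambda|.$$
By (3), the probability that the forward path from a fixed point increases some coordinate at least $q$ times in its first $k$ steps is at most
$$r\binom kq\left(\frac sr\right)^q\le r\left(\frac{eks}{qr}\right)^q\le r2^{-q}.$$
So the paths that are not short chains contain at most $kr2^{-q}|R|\le|R|/n$ points in expectation. We split these paths into singletons.

Finally we average over $R$. The expectation of $|R|$ is $p|\Lambda|$, and that of $|R\cap\partial\Lambda|$ is at most $p|\Lambda|r/q^2\le p|\Lambda|/(qr)$. Since $qr\le n$, the lemma follows.
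\end{proof}

\subsection{From random functions to all functions}

The level sets of a given function need not resemble random sets. We get around this with the identity $2^{J-1}-(1+2+\dots+2^{J-2})=1$, familiar from the doubling strategy in gambling.

\begin{prop} \label{prop:prisms}
Every $g:\Omega\to\{\pm1\}$ is a linear combination of the indicator functions of at most $C|\Omega|/(qr\log n)$ prisms, with coefficients of absolute value at most $2n^2$.
\end{prop}

\begin{proof}
For each $\omega\in\Omega$, let $J(\omega)$ be an independent random integer which equals $j\geq1$ with probability $2^{-j}$. Define
$$\chi_j(\omega)=\begin{cases} g(\omega)&\text{if }J(\omega)=j,\\ -g(\omega)&\text{if }J(\omega)>j,\\ 0&\text{if }J(\omega)<j.\end{cases}$$
For fixed $j$, the variables $\chi_j(\omega)$ are independent, and take each of the values $+1$ and $-1$ with probability $2^{-j}$. So \emph{the law of $\chi_j$ does not depend on $g$}. On the other hand, with $j_0=\lceil2\log n\rceil$,
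\begin{equation} \label{eq:doubling}
g=\sum_{j=1}^{j_0}2^{j-1}\chi_j+2^{j_0}g\cdot\one_{J>j_0}.
\end{equation}
All these coefficients are at most $2n^2$. The last term is supported on at most $|\Omega|/n^2$ points in expectation, and a point is a prism.

Fix $j\le j_0$, and let $L_j=\lfloor j^2\ln n\rfloor\le q$. Partition $\{0,\dots,q-1\}$ into at most $2q/L_j$ sets of size at most $L_j$, and let $Z$ be one of them. The pattern of a point $u\in\Lambda$ is the vector $(\chi_j(u,z))_{z\in Z}$. The patterns of different points are independent and have a common law $\pi$. Since $j^22^{1-j/2}\le9$ for all integers $j\geq1$,
$$\sum_\sigma\pi(\sigma)^{1/2}\le(1+2^{1-j/2})^{L_j}\le n^9.$$
Hence the patterns $\sigma$ with $\pi(\sigma)<n^{-24}$ have total probability at most $n^{-12}n^9=n^{-3}$. We regard each point with such a pattern as a chain by itself. For every other pattern $\sigma$, we apply Lemma \ref{lem:chains} with $p=\pi(\sigma)$ to the set of points having that pattern.

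This partitions $\Lambda$ into short chains on which the pattern is constant, and their expected number is at most $C|\Lambda|/(qr)$. For each such chain $\Gamma$, the subsets of $\Gamma\times Z$ on which $\chi_j=1$ and $\chi_j=-1$ are prisms or empty. Therefore the expected number of prisms used for \eqref{eq:doubling} is at most
$$\sum_{j=1}^{j_0}\frac{2q}{L_j}\cdot\frac{2C|\Lambda|}{qr}+\frac{|\Omega|}{n^2}=O\left(\frac{|\Omega|}{qr\log n}\right),$$
because $\sum_j j^{-2}$ converges. Some outcome uses no more than the expected number.
\end{proof}

\section{Tropical limit on a slice} \label{sec:slice}

Let $q$ be admissible, let $M$ be a set of $m=3dq$ elements, and let $X\subset\{0,1\}^M$ be the set of its $d$-element subsets. The goal of this section is the following.

\begin{prop} \label{prop:slice}
For every $g:X\to\{\pm1\}$ there is a function
$$G(y)=\sum_l c_l\prod_{i\in y}\lambda_{l,i}$$
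with at most $C|X|/(m\log n)$ terms, such that $gG\geq1$ on $X$, all $\lambda_{l,i}$ lie in $(0,1]$, and $\sum_l|c_l|$ is moderate.
\end{prop}

\subsection{Boxes}

Identify $M$ with $\{1,\dots,d\}\times\{1,2,3\}\times\{0,\dots,q-1\}$. Thus $M$ consists of $d$ triples of blocks $(b,\iota)$, and each block has $q$ elements. Define the linear functions
$$\nu_{b,\iota}(y)=\sum_{i}y_{b,\iota,i},\qquad u_b(y)=\sum_i i\,y_{b,1,i}+q\sum_i i\,y_{b,2,i}.$$
The triple $b$ is \emph{simple} for $y$ if $\nu_{b,1}(y)=\nu_{b,2}(y)=\nu_{b,3}(y)=1$. In this case its first two blocks hold the two digits of $u_b(y)$ in base $q$. A point of $X$ is \emph{regular} if it has at least $r$ simple triples.

For a regular point, let $I$ be the set of its first $r$ simple triples. The blocks $(b,1)$ and $(b,2)$ for $b\in I$, together with the block $(\min I,3)$, are called free. The \emph{box} of the point consists of all points obtained by moving the element of each free block within that block. Such moves preserve all the $\nu_{b,\iota}$, and hence preserve $I$. So the boxes partition the set of regular points. We identify each box with $\Omega$, using $(u_b)_{b\in I}$ and the position in the block $(\min I,3)$ as coordinates.

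\begin{lemma} \label{lem:regular}
At most $|X|/n^2$ points of $X$ are not regular.
\end{lemma}

\begin{proof}
Take each element of $M$ independently with probability $1/(3q)$. The most likely size of the resulting set is $d$, so this size occurs with probability at least $1/(m+1)$. Conditionally on it, the set is uniform in $X$.

Before conditioning, a block has exactly one element with probability $\frac13(1-\frac1{3q})^{q-1}\geq\frac29$. So the triples are simple independently, each with probability greater than $1/100$. By Chernoff's inequality, fewer than $d/200$ of them are simple with probability at most $e^{-d/800}$. Finally, $(m+1)e^{-d/800}\le n^{-2}$.
\end{proof}

\subsection{A common height function}

Put $K=m^6$, and define
\begin{equation} \label{eq:height}
h=K^2\sum_{b,\iota}\nu_{b,\iota}^2+K\sum_{b=1}^d u_b^2-\left(\sum_{b=1}^d u_b\right)^2.
\end{equation}
By the Cauchy--Schwarz inequality, $h\geq0$.

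\begin{defn}
A set $E\subset X$ is exposed if there is an affine function $\ell$ on $\R^M$, all of whose coefficients have absolute value at most $m^{14}$, such that $h-\ell=0$ on $E$ and $h-\ell\geq1$ on $X\setminus E$.
\end{defn}

The three terms of $h$ will select, in turn, a box, a window of side $q$ in that box, and a chain in that window. The last step is illustrated by the square.

\begin{example}
On $\{0,1\}^2$, the function $2(u_1+2u_2)-(u_1+u_2)(u_1+u_2+1)$ vanishes on the chain $(0,0),(1,0),(1,1)$ and equals $2$ at $(0,1)$. Exchanging $u_1$ and $u_2$ selects the other maximal chain, and leaves the quadratic part unchanged.
\end{example}

\begin{lemma} \label{lem:exposed}
Every prism in every box is exposed, and so is every single point of $X$.
\end{lemma}

\begin{proof}
Let $E=\Gamma\times Z$ be a prism in a box with index set $I$, and fix $y^0\in E$. We construct polynomials $\psi_2,\psi_1,\psi_0$, whose quadratic parts are $\sum\nu_{b,\iota}^2$, $\sum u_b^2$ and $-(\sum u_b)^2$ respectively.

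First, let $E_2=\Lambda\times Z$ inside the box. Let $M'$ be the set of elements of $M$ that belong to no point of $E_2$, and put
$$\psi_2(y)=\sum_{b,\iota}\left(\nu_{b,\iota}(y)-\nu_{b,\iota}(y^0)\right)^2+\sum_{i\in M'}y_i.$$
Then $\psi_2=0$ on $E_2$, and $\psi_2\geq1$ on $X\setminus E_2$. Note that $u_b=u_b(y^0)$ on $E_2$ for $b\notin I$.

Second, let $t$ be the least point of $\Gamma$. Since $\Gamma$ is short, it lies in the window $\cW=\prod_{b\in I}\{t_b,\dots,t_b+q-1\}\subset\Z^I$. Let $\mu_b=t_b+(q-1)/2$, and let $\rho_b(i)$ be the integer in $\{t_b,\dots,t_b+q-1\}$ that is congruent to $i$ modulo $q$. Put
$$\psi_1=\sum_{b\in I}\left((u_b-\mu_b)^2-\sum_i(\rho_b(i)-\mu_b)^2\,y_{b,1,i}\right)+\sum_{b\notin I}\left(u_b-u_b(y^0)\right)^2.$$
At a point of $E_2$ with $y_{b,1,i}=1$, where $b\in I$, we have $u_b=\rho_b(i)+jq$ for an integer $j$. The term indexed by $b$ then equals $jq\left(jq+2(\rho_b(i)-\mu_b)\right)$. Since $|2(\rho_b(i)-\mu_b)|\le q-1$, this is at least $q$ unless $j=0$. Hence $\psi_1=0$ on $E_1=(\Lambda\cap\cW)\times Z$, and $\psi_1\geq1$ on $E_2\setminus E_1$.

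Third, extend $\Gamma$ to a maximal chain $t=u^{(0)}<u^{(1)}<\dots<u^{(k)}$ of $\cW$, where $k=r(q-1)$. Suppose that the $j$-th step raises the coordinate $b_j$ to the value $e_j$. For $1\le j\le k$, let $\xi_j$ be the sum of the variables $y_{b_j,1,i}$ with $\rho_{b_j}(i)\geq e_j$. Set $\xi_0=1$ and $\xi_{k+1}=0$, and put
$$\sigma=\sum_{b\in I}(u_b-t_b)+\sum_{b\notin I}\left(u_b-u_b(y^0)\right),$$
$$\psi_0=2\sum_{j=1}^k j\,\xi_j-\sigma(\sigma+1)+\sum_{j:\,u^{(j)}\notin\Gamma}(\xi_j-\xi_{j+1}).$$
On $E_1$, the function $\xi_j$ is the indicator of $u_{b_j}\geq e_j$, and $\sigma=\sum_{j=1}^k\xi_j$. The first two terms of $\psi_0$ therefore add up to $2\,\inv$, where $\inv$ is the number of pairs $1\le j<j'\le k$ with $\xi_j=0$ and $\xi_{j'}=1$. Each summand $-1$ in the last term comes from such a pair, so $\psi_0\geq\inv$. If $\inv=0$, then $(u_b)_{b\in I}=u^{(\sigma)}$, and $\psi_0$ equals $0$ or $1$ according as this point belongs to $\Gamma$ or not. Hence $\psi_0=0$ on $E$, and $\psi_0\geq1$ on $E_1\setminus E$.

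On $X$ we have $0\le\sum_bu_b\le dq^2\le m^2$ and $0\le\xi_j\le d$. It follows from the formulae that $|\psi_0|$ and $|\psi_1|$ are at most $m^5$ on $X$, and that their coefficients obey the same bound. Therefore
$$\psi=K^2\psi_2+K\psi_1+\psi_0$$
vanishes on $E$ and is at least $1$ on $X\setminus E$. By \eqref{eq:height}, $\ell=h-\psi$ is affine. The coefficients of $\psi_2$ are at most $m$ in absolute value, so those of $\ell$ are at most $m^{14}$.

For a single point $y^0$, take $M'=M\setminus y^0$ in $\psi_2$. Let $\psi_1$ and $\psi_0$ be the prescribed quadratic parts, minus their values at $y^0$. The same estimates apply.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slice}]
Apply Proposition \ref{prop:prisms} in every box, and treat the points that are not regular one at a time. Since $qr\geq m/1000$, Lemmas \ref{lem:regular} and \ref{lem:exposed} give
$$g=\sum_la_l\one_{E_l}$$
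with at most $C|X|/(m\log n)$ exposed sets $E_l$, and $|a_l|\le2n^2$. As $|X|\le n^d$, we have $\sum_l|a_l|\le2^{n-1}$. Let $\ell_l$ be an affine function exposing $E_l$, and put
$$G=2\sum_la_l\,2^{n\ell_l}.$$
On $X$, the function $2^{-n(h-\ell_l)}$ differs from $\one_{E_l}$ by at most $2^{-n}$. Hence $|2^{-nh}G-2g|\le1$, and so $gG\geq2^{nh}\geq1$.

Finally, write $\ell_l(y)=\beta_{l,0}+\sum_i\beta_{l,i}y_i$. Every point of $X$ has exactly $d$ elements. So $G$ has the required form with $\lambda_{l,i}=2^{n(\beta_{l,i}-m^{14})}$ and $c_l=2a_l\,2^{n(\beta_{l,0}+dm^{14})}$.
\end{proof}

\section{Universal representation theorem} \label{sec:upper}

We now return to the cube $\{0,1\}^n$ and prove the upper bound.

\begin{theorem} \label{thm:upper}
There are absolute constants $a$ and $C$ such that, for all large $n$, every $f:\{0,1\}^n\to\{\pm1\}$ satisfies $\sH^{\add}_{n^a}(f)\le C2^n/(n\log n)$.
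\end{theorem}

\begin{defn}
Let $S$ and $M$ be disjoint subsets of $\{1,\dots,n\}$, where $|M|=3dq$ for an admissible $q$. The corresponding tile is
$$\cT=\{S\cup y:\ y\subset M,\ |y|=d\}.$$
Its level is $|S|+d$, and its width is $m(\cT)=|M|$.
\end{defn}

\subsection{Heads for one tile}

Fix $f$ and a tile $\cT$. Apply Proposition \ref{prop:slice} to $g(y)=f(S\cup y)$, and define
$$P_\cT(x)=x^S\sum_{y\in X}G(y)\,x^y.$$
This function is moderate on the whole cube. It satisfies $fP_\cT\geq1$ on $\cT$, and it vanishes at every other point $x$ with $|x|\le|S|+d$.

\begin{lemma} \label{lem:tile}
Let $0<\zeta\le1$, with $1/\zeta$ moderate. Then $P_\cT$ is approximated on $\{0,1\}^n$, with error at most $\zeta$, by a sum of at most $C|\cT|/(m(\cT)\log n)$ elementary functions whose norms have a moderate sum.
\end{lemma}

\begin{proof}
Extend each $\lambda_l=(\lambda_{l,i})_{i\in M}$ by zero to a vector in $\R^n$, and let $0<\epsilon\le1/(2n)$. The function $(1-\epsilon\lambda_l\cdot x)^{-1}$ differs from $\sum_{j=0}^d(\epsilon\lambda_l\cdot x)^j$ by at most $2(\epsilon n)^{d+1}$. Using $x_i^2=x_i$, we can write
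$$\sum_{j=0}^d(\epsilon\lambda_l\cdot x)^j=d!\,\epsilon^d\sum_{y\in X}\Big(\prod_{i\in y}\lambda_{l,i}\Big)x^y+Q_l(x),$$
where $Q_l$ is a multilinear polynomial of degree at most $d-1$ in the variables indexed by $M$. Its coefficients are non-negative, and evaluation at $x=(1,\dots,1)$ shows that their sum is at most $2$. Consequently $P_\cT$ differs from
\begin{equation} \label{eq:tile}
\sum_l\frac{c_l}{d!\,\epsilon^d}\cdot\frac{x^S}{1-\epsilon\lambda_l\cdot x}-x^SQ(x),\qquad Q=\frac1{d!\,\epsilon^d}\sum_lc_lQ_l,
\end{equation}
by at most $2\epsilon n^{d+1}\sum_l|c_l|$. We can make this at most $\zeta$ with $1/\epsilon$ moderate. Then $\epsilon^{-d}$ is moderate as well.

The terms of the first sum in \eqref{eq:tile} are elementary. The point is that all their errors have been collected in the single polynomial $Q$. Each monomial of $Q$ has the form $x^T$ or $x^Tx_i$, where $T\subset M$ and $|T|\le d-2$. Grouping the monomials by $T$ writes $x^SQ$ as a sum of elementary functions with $\lambda=0$, whose number is at most
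$$\sum_{j=0}^{d-2}\binom mj\le2\binom m{d-2}\le2\left(\frac d{m-d}\right)^2\binom md\le\frac{|\cT|}{q^2}\le\frac{|\cT|}{n^{3/2}}.$$
Since $m=m(\cT)\le n$, this is within the stated bound. The norms of all these elementary functions add up to at most $5\epsilon^{-d}\sum_l|c_l|$.
\end{proof}

\subsection{Covering the cube by tiles}

Choosing tiles at random until nearly every point is covered would cost an extra factor $\log n$. We avoid this by covering half of the remaining points at a time, each time in new coordinates.

\begin{lemma} \label{lem:cover}
There is a family of at most $2^{n+2}$ tiles which covers all but at most $2^n/n^2$ points of $\{0,1\}^n$, and satisfies
$$\sum_\cT\frac{|\cT|}{m(\cT)}\le C\,\frac{2^n}n.$$
\end{lemma}

\begin{proof}
For $1\le j\le j_0=\lceil2\log n\rceil$, choose disjoint sets $Y_j\subset\{1,\dots,n\}$ with $|Y_j|=\lfloor n/(2j^2)\rfloor$. The integer $q_j=\lfloor|Y_j|/(12d)\rfloor$ is admissible, and $m_j=3dq_j$ satisfies $n/(10j^2)\le m_j\le|Y_j|/4$.

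We first work in the cube $\{0,1\}^{Y_j}$. Call a point balanced if at least a quarter of its coordinates are ones and at least a quarter are zeros. At least nine tenths of the points are balanced. Choose uniformly a balanced point $z$, a set $y$ of $d$ of its ones, and a set $y'$ of $m_j-d$ of its zeros. Take the tile with $S=z\setminus y$ and $M=y\cup y'$.

By symmetry within each level, this tile contains a given balanced point with probability $\binom{m_j}d$ divided by the number of balanced points. So $\lceil2^{|Y_j|}/\binom{m_j}d\rceil$ independent tiles cover, in expectation, a fraction at least $\frac9{10}(1-e^{-1})>\frac12$ of this cube. Fix such tiles for which the uncovered set $U_j$ has density at most $1/2$. Their total size is at most $2^{|Y_j|+1}$.

Now consider each assignment of the coordinates outside $Y_j$ whose restriction to $Y_i$ lies in $U_i$ for all $i<j$. Adjoining its ones to $S$ turns each of the chosen tiles into a tile of $\{0,1\}^n$. The tiles obtained for the index $j$ have total size at most $2^{n+2-j}$. Hence there are at most $2^{n+2}$ tiles in all, and
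$$\sum_\cT\frac{|\cT|}{m(\cT)}\le\sum_{j\geq1}2^{n+2-j}\cdot\frac{10j^2}n=O\left(\frac{2^n}n\right).$$
A point is left uncovered only if its restriction to $Y_j$ lies in $U_j$ for every $j$. There are at most $2^{n-j_0}$ such points.
\end{proof}

\subsection{Proof of the representation theorem}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take the family of Lemma \ref{lem:cover}. For $0\le k\le n$, let $P_k$ be the sum of $P_\cT$ over the tiles of level $k$, plus the sum of $f(z)x^z$ over the uncovered points $z$ with $|z|=k$. Then $P_k(x)=0$ if $|x|<k$. If $|x|=k$, each term of $fP_k$ is either zero or at least $1$ at $x$, and some term is non-zero. So $f(x)P_k(x)\geq1$.

Let $A\geq1$ be a moderate bound for all the $|P_k|$, and put $P=\sum_{k=0}^n(5A)^kP_k$. For $|x|=k$,
$$f(x)P(x)\geq(5A)^k-A\sum_{j<k}(5A)^j\geq\frac34(5A)^k\geq\frac34.$$
Now replace each $P_\cT$ by the approximation of Lemma \ref{lem:tile} with $\zeta=(5A)^{-n}2^{-n-4}$. This changes $P$ by at most $1/4$. The result is a function $F_0$ with $fF_0\geq1/2$, which is a sum of at most
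$$\frac C{\log n}\sum_\cT\frac{|\cT|}{m(\cT)}+\frac{2^n}{n^2}=O\left(\frac{2^n}{n\log n}\right)$$
elementary functions whose norms have a moderate sum. Corollary \ref{cor:head} completes the proof.
\end{proof}

\begin{remark}
The scores of this layer are the logarithms of the weights in Lemma \ref{lem:head}, and they are polynomially bounded. Changing all scores and values by at most $\delta\le1$ changes each head by $O(\delta)$. So the position scores, the bit scores and the values can be rounded to rational numbers with $n^{O(1)}$ bits, and the layer remains additive and computes $f$. We have not tried to optimize the exponent $a$.
\end{remark}

\section{Lower bounds} \label{sec:lower}

\subsection{Truncating the denominators}

Consider a head $\phi$ with values in $[-1,1]$. Order its $2n+1$ tokens by decreasing weight, breaking ties arbitrarily. For an input $x$, divide the numerator and the denominator by the weight of the first token that is present in $x$. This gives $\phi(x)=N(x)/D(x)$ with $1\le D(x)\le n+1$. Put $\kappa=(n+1)(B+n)$, and define
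\begin{equation} \label{eq:trunc}
\tilde\phi=\frac N{n+1}\sum_{j=0}^{\kappa-1}\left(1-\frac D{n+1}\right)^j.
\end{equation}

\begin{lemma} \label{lem:trunc}
Suppose that $\phi_1+\dots+\phi_H$ computes $f$ with precision $B$, and that $H\le2^n$. Then $\tilde F=\tilde\phi_1+\dots+\tilde\phi_H$ satisfies $f\tilde F>0$.
\end{lemma}

\begin{proof}
Summing the geometric series gives $\phi-\tilde\phi=\phi\cdot(1-D/(n+1))^\kappa$. Since $|\phi|\le1$, this has absolute value at most $e^{-B-n}$. The total error is therefore less than $2^{-B}$.
\end{proof}

\subsection{Almost all functions}

\begin{theorem}[Warren \cite{Warren}] \label{thm:Warren}
Consider $k$ real polynomials of degree at most $\delta$ in $v\le k$ variables. The number of vectors in $\{\pm1\}^k$ that occur as their signs at a point of $\R^v$ is at most $(4e\delta k/v)^v$.
\end{theorem}

\begin{theorem} \label{thm:lower}
For all large $n$ and every integer $B\geq1$, at most $2^{2^{n-1}}$ functions $f$ satisfy $\sH_B(f)\le2^n/(60\,n\log(nB))$.
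\end{theorem}

\begin{proof}
Put $L=\log(nB)$ and $H=\lfloor2^n/(60nL)\rfloor$. We may assume $H\geq1$. By adding heads with zero values, it suffices to count the functions computed by exactly $H$ heads.

Fix the order of the tokens in each head. There are $((2n+1)!)^H$ choices. Describe a head by its $2n+1$ values and the $2n$ ratios of each weight to the preceding one. For a fixed input $x$, the first token present is determined by the order, and each normalized weight is a product of at most $2n$ of these ratios. By \eqref{eq:trunc}, $\tilde F(x)$ is thus a fixed polynomial of degree at most $2n\kappa+1\le n^4B$ in
$$(4n+1)H\le v_0:=\frac{2^n}{12L}$$
variables. By Lemma \ref{lem:trunc}, $f$ is a sign vector of these $2^n$ polynomials.

The bound in Theorem \ref{thm:Warren} increases with $v$ for $v\le k$. So the logarithm of the number of functions is at most
$$H(2n+1)\log(2n+1)+v_0\left(4L+\log(48eL)\right)\le\frac{2^n}{20}+\frac{5\cdot2^n}{12}<2^{n-1}.$$
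Here we have used that $L\geq\log n$ and that $n$ is large.
\end{proof}

\subsection{An explicit function}

We regard a function of $x=(x',x'')\in\{0,1\}^{n/2}\times\{0,1\}^{n/2}$ as a matrix with rows $x'$ and columns $x''$. The matrix of $\IP$ is a Hadamard matrix of order $2^{n/2}$.

\begin{theorem}[Forster \cite{Forster}] \label{thm:Forster}
A real matrix whose entries are non-zero and have the signs of a Hadamard matrix of order $k$ has rank at least $\sqrt k$.
\end{theorem}

\begin{theorem} \label{thm:IP}
For every even $n$ and every integer $B\geq1$,
$$\sH_B(\IP)\geq \frac{2^{n/4}}{2(n+1)^3(B+n)}.$$
\end{theorem}

\begin{proof}
Suppose that $H$ heads compute $\IP$ with precision $B$. We may assume $H\le2^n$. Fix one head, with its order on the tokens. Group the rows according to the first token present in $x'$, and group the columns in the same way. This cuts the matrix into at most $(n+1)^2$ rectangles.

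On each rectangle the normalizing token is fixed. Hence $N=N'(x')+N''(x'')$ and $D=D'(x')+D''(x'')$ there. A polynomial of degree less than $\kappa$ in $D'+D''$ has rank at most $\kappa$, as one sees by expanding in powers of $D'$. Multiplying its entries by $N'+N''$ at most doubles the rank. So $\tilde\phi$ has rank at most $2\kappa(n+1)^2$, and $\tilde F$ has rank at most $2\kappa(n+1)^2H$. By Lemma \ref{lem:trunc} and Theorem \ref{thm:Forster}, this is at least $2^{n/4}$.
\end{proof}

\end{document}
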